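# Lasing Modes and Overlapping Resonances in Random Lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modes of a high-finesse laser can be read off from the resonances of its empty cavity. In a random laser these resonances usually overlap, and their resemblance to the lasing modes has rested mainly on simulations. We prove quantitative bounds on the difference between threshold lasing modes (TLMs) and passive quasi-bound (QB) states. The bounds apply to the scalar wave equation in two and three dimensions, with any bounded dielectric function and the exact radiation condition. They hold on average over a very small offset of the passive permittivity, and require neither isolated resonances nor a bound on the Petermann factor. In a two-dimensional sample of radius $R$ with gain proportional to the permittivity, all TLMs in a typical spectral window approach passive resonant states, even if the number of resonances per linewidth grows almost as fast as $(kR)^{1/6}$. This range includes diffusive samples. For independent disorder the offset can be omitted. We also treat arbitrary pumps in the localized regime, and obtain an error bound for thresholds and frequencies that does not deteriorate as the overlap grows.

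**Contents.** 1. Introduction. 2. From passive resonances to threshold lasing modes. 3. Comparison in the different scattering regimes. 4. Time-independent derivation of the estimate. 5. Conclusion. A. The outgoing multipoles. B. The length–area method.

## 1. Introduction

Random lasers emit sharp lines although their passive resonances are often too broad to be resolved. Andreasen et al. [1] examined the relation between the two. They stressed that a TLM, whose frequency is real, cannot equal a QB state, whose frequency is complex. Inside the sample, however, their computed intensities differed by only 0.05% in a localized example and by 14.5% in a diffusive one. They explained this by following the poles of the scattering matrix to the real axis, and found that constant-flux (CF) states approximate TLMs better still.

Other work has described the lasing side of this comparison in detail. CF and QB frequencies were compared analytically for solvable uniform cavities [2]. Ge, Chong and Stone [3] constructed a basis containing the exact TLM for any pump; see [4] for a review. Nonuniform gain was shown to create additional modes [5] and exceptional points [6]. For cavities with narrow resonances, identifying the TLM with a passive resonance remains a standard approximation [7]. To our knowledge, no bound on its error is known for a random medium with overlapping resonances.

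Continuity of the poles does not provide such a bound. In a diffusive sample the pump moves a pole through many mode spacings, and the problem is far from Hermitian. Quantitative perturbation theory [8] then requires the condition number of the eigenvalue, which is the square root of the Petermann factor, and the norm of a reduced resolvent. Neither is under control for a continuous disordered medium.

Here we avoid both quantities. TLMs and QB states lie on one complex curve, whose coordinates are frequency and susceptibility. A small real offset of the permittivity sweeps the pole trajectories across a thin strip of this curve. Their mean length is therefore controlled by an area, and we bound that area by a mode count.

The tools are the length–area principle [9], the Chern–Levine–Nirenberg integration by parts [10], and the passage from quasimodes to resonant states [11]. Related averaging ideas occur in scattering bounds valid for most frequencies [12] and in the analysis of eigenpair continuation algorithms [13]. The new elements are the resulting stability estimate, Lemma 2, and its application to the open wave equation.

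Section 2 states the main estimate, Section 3 gives its consequences, and Section 4 derives it. The two lemmas used there are proved in the appendices.

## 2. From passive resonances to threshold lasing modes

### 2.1 The model

We set the speed of light to one and measure lengths in reduced wavelengths, so that the frequencies of interest lie in a fixed compact interval $I\subset(0,\infty)$. The sample is a ball $\Omega$ of large radius $R$ in dimension $d=2$ or $3$. The field obeys

$$
[\nabla^2+w^2(\epsilon+\eta F)]\psi=0\quad\text{in }\Omega,\qquad \eta=s+DL(w). \tag{1}
$$

It matches an outgoing solution of $(\nabla^2+w^2)\psi=0$ outside. We allow perfectly conducting inclusions, that is, a compact subset of $\Omega$ on which $\psi=0$.

The permittivity $\epsilon(\mathbf x)$ and pump profile $F(\mathbf x)$ are arbitrary measurable functions with $1\le\epsilon\le b$ and $0\le F\le b$. The pump strength is $D\ge0$. The real number $s$ is a small background susceptibility of the gain material, so the passive medium has permittivity $\epsilon+sF$.

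The line shape $L$ is holomorphic in a fixed complex neighborhood of $I$, where $|L|\le b$ and $\operatorname{Im}L\le-1/b$. This covers flat gain, $L=-i$, and the Maxwell–Bloch line $L=\gamma_\perp/(w-k_a+i\gamma_\perp)$.

A TLM is a nonzero solution of (1) with real $w$. A QB state is a nonzero solution with $D=0$, and we denote its frequency by $\kappa$. **The two are always compared at the same value of $s$.**

Positive constants $c,C$ may change from line to line. They depend on $b$, $d$, $I$ and the neighborhood just mentioned, but not on $R$, the disorder or the inclusions. Field norms are taken in $L^2(\Omega)$ unless otherwise indicated.

### 2.2 Pole trajectories and the main estimate

Define

$$
Z=w^2(1+\eta),\qquad p=\frac1{|\Omega|}\int_\Omega|F-\epsilon|. \tag{2}
$$

If $p=0$, the interior equation depends only on $Z$, and each TLM is exactly a CF state. Choose parameters satisfying

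$$
R^{-2/3}\le\beta\le1,\quad p\le b\beta,\quad r\ge R^{-d},\quad
t:=\frac r\beta\le cR^{-2/3},\quad D_0\le ct,\quad 0<\rho\le R^{-1}. \tag{3}
$$

Here $D_0$ is the largest pump considered, $r$ is the size of a spectral window, $t$ is the range of $s$, and $\rho$ is a frequency resolution. Every pump profile admits $\beta=1$.

Fix $k\in I$ and $|s|\le t$. Consider the pairs $(w,D)$, with $w$ near $k$, $0\le D\le D_0$ and $|Z-k^2|<2r$, for which (1) has a nonzero solution. We call the connected components of this set *trajectories*. We label by $j$ those that meet the *window* $|Z-k^2|\le r$. The *drift* of a trajectory is

$$
\delta_j=\min\Big\{1,\ \frac1r\int_j|dZ|\Big\}.
$$

We will show that for almost every $s$ the trajectories are smooth arcs parametrized by $D$. Each arc with $\delta_j<1$ extends over all of $[0,D_0]$, and so starts at a passive pole $\kappa_j$.

Let $\mathcal Q_\rho(\kappa)$ be the span of the QB states whose complex frequencies lie within $\rho$ of $\kappa$, including the associated states at a multiple pole. For $\delta_j<1$, define the *mismatch*

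$$
\sigma_j=\sup_\psi\frac{\operatorname{dist}(\psi,\mathcal Q_\rho(\kappa_j))}{\|\psi\|},
$$

where $\psi$ ranges over all nonzero solutions along the trajectory. For $\delta_j=1$ set $\sigma_j=1$.

The resolution $\rho$ serves to accommodate degeneracies. It enters the bounds only logarithmically and can be far below the mean mode spacing, for example $\rho=R^{-100}$. For a simple pole with no other pole within $\rho$, the space $\mathcal Q_\rho$ is spanned by one QB state.

**Theorem.** *Assume (3). There is a function $g(k)\ge1$, depending on the sample, such that*

$$
\int_I g(k)\,dk\le CrR^d\log\frac2\beta,\qquad g(k)\le CR^d\log\frac2\beta, \tag{4}
$$

*and, for every $k\in I$,*

$$
\Big\langle\sum_j\delta_j\Big\rangle_s\le Cg(k)\sqrt{\frac{D_0}t},\qquad
\Big\langle\sum_j\sigma_j\Big\rangle_s\le Cg(k)^2\sqrt{\frac{D_0}t\log\frac1\rho}. \tag{5}
$$

*The brackets denote the uniform average over $s\in[-t,t]$.*

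The drift measures the error in threshold and frequency. A TLM on a trajectory with $\delta_j<1$ satisfies

$$
\Big|w^2\Big(1+\frac{DL(w)}{1+s}\Big)-\kappa_j^2\Big|\le2r\delta_j. \tag{6}
$$

To leading order, the imaginary part is the rule $D|\operatorname{Im}L|=1/Q$, and the real part is the line-pulling formula.

Conversely, suppose that $\delta_j<1$ and $|\operatorname{Im}\kappa_j|+r\delta_j\le cD_0$. Inequality (6) holds along the whole trajectory and gives $\operatorname{Im}w>0$ at $D=D_0$. Since $\operatorname{Im}\kappa_j\le0$, this resonance does become a TLM.

## 3. Comparison in the different scattering regimes

Set

$$
\Theta=D_0R^d.
$$

For $D_0\sim1/Q$, this is the Weyl estimate of the number of passive modes per linewidth, up to a constant. The corollaries below assume nothing about transport. We use the usual transport estimates only to identify the values of $D_0$ relevant to each regime. Where a window reaches past an end of $I$, we apply the theorem to a slightly larger interval.

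### 3.1 Localized case

**Corollary 1.** *Let $F$ be arbitrary and $\Theta\le c$. Put $e_0=CR^{7d/4}[D_0\log(1/\rho)]^{1/4}$, and suppose $e_0<1$. For all but a fraction $e_0$ of the offsets $|s|\le R^{-d}$, every TLM with $w\in I$ and $D\le D_0$ comes from a passive pole and has mismatch at most $e_0$.*

*Proof.* Take $\beta=1$ and $r=t=R^{-d}$. These TLMs are covered by $CR^d$ windows. Sum (5) over the windows, using $g\le CR^d$. The mean total mismatch is at most $e_0^2$, and Markov's inequality gives the claim. ∎

Deeply localized modes have thresholds that are exponentially small in $R/\xi$, where $\xi$ is the localization length. Their mismatch is then exponentially small as well. This includes the first lasing mode of the band.

A high $Q$ alone cannot replace the exclusion of some offsets. Consider the coupled-mode model of two identical resonators (compare [6]), with decay rate $\gamma$ and coupling $0<\gamma'<\gamma$. Its QB states are $(1,\pm1)$. If only the first resonator is pumped, lasing begins at gain $\gamma+\gamma'^2/\gamma$ in the state $(1,-i\gamma'/\gamma)$. Its relative distance from the span of either QB state is $1/\sqrt2$, however small $\gamma$ is.

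### 3.2 Diffusive case

Now let $\Theta\ge1$, and take $r=C_1D_0$ with a large constant $C_1$. Every TLM with $D\le D_0$ and $|w-k_0|\le D_0$ then lies in the window with $k=k_0\sqrt{1+s}$.

For $0<\sigma<1$, call the sample *$\sigma$-matched at $k_0$* if each of these TLMs has a passive partner $\kappa$ with two properties:

- the left side of (6) is at most $C\sigma D_0$;
- $\operatorname{dist}(\psi,\mathcal Q_\rho(\kappa))\le\sigma\|\psi\|$.

**Corollary 2.** *Let $d=2$, $1\le\Theta\le R^{1/6}$, and $\rho=R^{-n}$ for any fixed $n\ge1$. Choose $k_0$ uniformly in $I$. Consider either of the following situations.*

*(a) The sample is arbitrary with $p\le R^{-2/3}$, and $s$ is uniform in $|s|\le C_1\Theta R^{-4/3}$.*

*(b) We have $s=0$ and $F=\epsilon$. The disk is divided into at most $bR^2$ cells, on which $\epsilon$ takes independent values. Their common density is supported in $[1,b]$ and has a continuously differentiable square root on $\mathbb R$.*

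*Then the probability that the sample is not $\sigma$-matched at $k_0$ is at most*

$$
C\,\frac{\Theta\,(\log R)^{5/4}}{R^{1/6}\sqrt\sigma}. \tag{7}
$$

*Here $C$ may also depend on $n$ and on the density.*

*Proof.* (a) Take $\beta=R^{-2/3}$, so that $D_0/t=R^{-2/3}/C_1$. At fixed $k$, Eq. (5) bounds the fraction of offsets for which some $\delta_j$ or $\sigma_j$ exceeds $\sigma$ by

$$
\min\{1,\ Cg^2R^{-1/3}(\log R)^{1/2}/\sigma\}\le CgR^{-1/6}(\log R)^{1/4}\sigma^{-1/2}.
$$

Integrate over $k$ using (4). The change of variable $k=k_0\sqrt{1+s}$ has a Jacobian close to one.

(b) Apply (a) to each realization, with $2D_0$ in place of $D_0$. When $F=\epsilon$, the offset replaces $\epsilon$ by $(1+s)\epsilon$ and $D$ by $D/(1+s)$. This rescaling changes the law of one cell by $O(|s|)$ in Hellinger distance. Squared Hellinger distance is subadditive for product measures. The law of the sample therefore changes in total variation by at most $CR|s|\le C\Theta R^{-1/3}$, which is absorbed in (7). ∎

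The diffusion estimate of the threshold is $D_0\sim\ell/R^2$, where $\ell$ is the mean free path [14]. In two dimensions this gives $\Theta\sim\ell$, which is $k\ell$ in ordinary units.

For example, take $\ell=R^{1/7}$. The sample is much larger than $\ell$ and much smaller than the usual localization length, which is exponential in $\ell$. The number of resonances per linewidth diverges. Nevertheless (7) tends to zero, even with $\sigma=R^{-1/50}$. Thus TLMs, CF states and passive resonant states agree asymptotically inside the sample, despite unbounded overlap.

The condition $F=\epsilon$ means that the gain has a constant loss tangent. It holds, in particular, for a uniformly pumped homogeneous host containing any arrangement of perfectly conducting scatterers.

### 3.3 Thresholds and frequencies at arbitrary overlap

The first bound in (5) is linear in $g$. Integrating it with $r=C_1D_0$ gives the following result in both dimensions.

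**Corollary 3.** *Let $R^{-2/3}\le\beta\le1$, $p\le b\beta$ and $R^{-d}\le D_0\le c\beta R^{-2/3}$. Averaging over $s$ and over $k\in I$,*

$$
\frac1\Theta\Big\langle\sum_j\delta_j\Big\rangle_{s,k}\le C\sqrt\beta\,\log\frac2\beta. \tag{8}
$$

The left side is the total error in (6), in units of the linewidth $D_0$, divided by the Weyl count of the window. The right side does not contain the overlap.

For the model of [1], with dielectric particles in a uniformly pumped background of index one, we may take $\beta$ to be the larger of the filling fraction and $R^{-2/3}$. Equation (8) then justifies, in this mean sense, the use of passive poles to predict thresholds and frequencies in dilute samples.

## 4. Time-independent derivation of the estimate

### 4.1 The open boundary

Let $\psi_l$ be the coefficients of $\psi|_{\partial\Omega}$ in real angular harmonics, orthonormal on $\partial\Omega$. For a harmonic of degree $n_l$, put $\nu_l=n_l+d/2-1$. The exact outgoing condition is $(\partial_n\psi)_l=\Lambda_l(w)\psi_l$, where

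$$
\Lambda_l(w)=\frac{\lambda_{\nu_l}(wR)+1-d/2}{R},\qquad
\lambda_\nu(x)=\frac{xH_\nu^{(1)\prime}(x)}{H_\nu^{(1)}(x)}.
$$

Equation (1) becomes $T\psi=0$, where $T$ is defined by the bilinear form

$$
T[\psi,v]=\int_\Omega\big[\nabla\psi\cdot\nabla v-w^2(\epsilon+\eta F)\psi v\big]-\sum_l\Lambda_l(w)\psi_lv_l .
$$

Its domain consists of the $H^1(\Omega)$ functions satisfying the Dirichlet condition on the inclusions. In these terms, $\mathcal Q_\rho(\kappa)$ is the span of the ranges of the singular Laurent coefficients of $T^{-1}$, at $D=0$, at the poles within $\rho$ of $\kappa$.

**Lemma 1.** *Let $x_0$ be large, $\nu\ge0$ and $q=|\nu^2-x_0^2|^{1/2}+x_0^{2/3}$. In the disk $|x-x_0|\le cx_0^{1/3}$, the function $\lambda_\nu$ is holomorphic, with $|\lambda_\nu|\le Cq$ and $|\lambda_\nu'|\le Cx_0/q$. The constants are absolute.*

The proof is in Appendix A. Apply the lemma with $x_0=kR$ and set $h_l=R/q_l\le CR^{1/3}$. For $|w-k|\le Ct$ it gives

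$$
|\Lambda_l'(w)|\le Ch_l. \tag{9}
$$

It also gives $|\partial_\varrho\log H^{(1)}_{\nu_l}(w\varrho)|\le C/h_l$ for $R\le\varrho\le R+ch_l$. Each outgoing harmonic therefore keeps a fixed fraction of its amplitude over a distance $ch_l$. If $\mathcal E_w\psi$ denotes $\psi$ extended by the outgoing solution, then

$$
\sum_lh_l|\psi_l|^2\le C\int_{R<|\mathbf x|<R+R^{1/3}}|\mathcal E_w\psi|^2. \tag{10}
$$

The relative volume of this unpumped layer is the origin of the term $R^{-2/3}$ in (3).

### 4.2 An absorbing reference medium

Put $a=r+t|F-\epsilon|$ in $\Omega$. Outside, put $a=t$ and $\epsilon=1$. Let $\chi$ be the indicator function of $|\mathbf x|<R+R^{1/3}$. By (3),

$$
\int\chi a\le CrR^d. \tag{11}
$$

Consider the whole-space Green operator

$$
G(k)=(-\nabla^2-k^2\epsilon-ika)^{-1},
$$

and let $G^{\rm D}$ be its counterpart outside $\Omega$, with a Dirichlet condition on $\partial\Omega$. Define

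$$
g_0(k)=\operatorname{Tr}\big[\chi\sqrt a\,\operatorname{Im}(G+G^{\rm D})\sqrt a\,\chi\big].
$$

We estimate the term with $G$; the other is treated identically. The identity $\operatorname{Im}G=kG^\dagger aG$ gives

$$
\|\sqrt aG\sqrt a\|\le\frac1k,\qquad \|\sqrt aG\|\le\frac C{\sqrt r},\qquad
\operatorname{Tr}[\chi\sqrt a\operatorname{Im}G\sqrt a\chi]=k\|\sqrt aG\sqrt a\chi\|_{\rm HS}^2, \tag{12}
$$

where HS denotes the Hilbert–Schmidt norm.

For $\operatorname{Im}k>0$, the operator $-\nabla^2/k-k\epsilon-ia$ has negative imaginary part. Hence $k\langle v,G(k)v\rangle$ is a Herglotz function. Its representing measure $\mu_v$ has density $(k/\pi)\langle v,\operatorname{Im}G(k)v\rangle$ on $I$, and

$$
\int\frac{3\,d\mu_v(k)}{(k^2+1)(k^2+4)}=\langle v,[G(i)-G(2i)]v\rangle
=\langle v,G(i)(3\epsilon+a)G(2i)v\rangle .
$$

The kernels of $G(i)$ and $G(2i)$ are nonnegative and bounded by that of $(1-\nabla^2)^{-1}$, which is square integrable for $d\le3$. Thus $\|G(iy)\sqrt a\chi\|_{\rm HS}^2\le C\int\chi a$ for $y=1,2$. Summing over $v=\chi\sqrt a\,v_n$, with $(v_n)$ an orthonormal basis, gives the first of the bounds

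$$
\int_Ig_0\,dk\le CrR^d,\qquad g_0(k)\le CR^d. \tag{13}
$$

The second follows from (11), (12) and the identity $G(k)=G(i)+G(k)[(k^2+1)\epsilon+(ik+1)a]G(i)$.

### 4.3 The threshold operator

Introduce complex coordinates by

$$
Z=k^2+r\zeta,\qquad \eta=t\tau,\qquad |\zeta|,|\tau|<30.
$$

On this bidisk, $|w-k|\le Ct$ and

$$
w^2(\epsilon+\eta F)=k^2\epsilon+r\zeta\epsilon+w^2t\tau(F-\epsilon). \tag{14}
$$

Let $T_*$ be the form of the reference medium, with interior coefficient $k^2\epsilon+ika$ and exterior frequency $w_*=(k^2+ikt)^{1/2}$. It is invertible by the Lax–Milgram theorem. Define

$$
J\psi=\big(\sqrt a\,\psi,\ (\sqrt{th_l}\,\psi_l)_l\big)\in\mathcal H:=L^2(\Omega)\oplus\ell^2 .
$$

By (9) and (14), $T=T_*-J^{\mathsf T}XJ$, where $X(\zeta,\tau)$ is a holomorphic multiplication operator with $\|X\|\le C$. Set

$$
K=JT_*^{-1}J^{\mathsf T}X.
$$

Then $\ker(1-K)=J\ker T$. Moreover $T$ is invertible exactly when $1-K$ is, and

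$$
(1-K)^{-1}=1+JT^{-1}J^{\mathsf T}X. \tag{15}
$$

By (10), $J=B\chi\sqrt a\,\mathcal E_{w_*}$ for some operator $B$ with $\|B\|\le C$. For any source $v$, the field $(G-G^{\rm D})v$ solves the homogeneous exterior equation. Testing it against outgoing extensions gives Krein's formula, $G-G^{\rm D}=\mathcal E_{w_*}T_*^{-1}\mathcal E_{w_*}^{\mathsf T}$. Therefore

$$
K=B\chi\sqrt a\,(G-G^{\rm D})\sqrt a\,\chi B^{\mathsf T}X,\qquad
\|K\|\le C,\qquad \|K\|_{\rm HS}^2\le Cg_0. \tag{16}
$$

All TLMs and QB states in the window lie on the zero set of

$$
f(\zeta,\tau)=\det{}_2(1-K)=\prod_n(1-z_n)e^{z_n},
$$

where the $z_n$ are the eigenvalues of $K$.

We also need a lower bound on $f$. At $\zeta=i$ and real $\tau\in[-1,1]$, the medium is passive and $\operatorname{Im}w^2\ge cr$. Green's identity and (10) give

$$
-\operatorname{Im}T[\psi,\bar\psi]\ge cr\|\mathcal E_w\psi\|^2_{L^2(\mathbb R^d)}\ge c\beta\|J\psi\|^2 .
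$$

Thus $\|JT^{-1}J^{\mathsf T}\|\le C/\beta$, and (15) implies $|1-z_n|\ge c\beta$. It follows that $\log|(1-z_n)e^{z_n}|\ge-C|z_n|^2\log(2/\beta)$, while $\sum|z_n|^2\le\|K\|_{\rm HS}^2$.

Choose $g=C(1+g_0)\log(2/\beta)$. Then (13) proves (4), and we have

$$
\|K\|\le C,\qquad \|K\|_{\rm HS}^2\le g,\qquad |f(i,y)|\ge e^{-g}\quad(-1\le y\le1). \tag{17}
$$

### 4.4 Stability of the trajectories

The next lemma is independent of the wave equation. It is proved in Appendix B.

**Lemma 2.** *Let $K$ be a holomorphic Hilbert–Schmidt family on $|\zeta|,|\tau|<30$ satisfying (17), with $g\ge1$. Let $L$ be holomorphic there, with $|L|\le b$ and $\operatorname{Im}L\le-1/b$. Let $0<m\le1/(2b)$ and $0<\rho\le1/2$, and let $W$ be self-adjoint with $\rho\le W\le1$. For almost every $y\in[-1,1]$, the set*

$$
\Gamma_y=\{f=0,\ |\zeta|<2,\ \tau=y+\alpha L\ \text{ with }0\le\alpha\le m\}
$$

*consists of disjoint smooth arcs parametrized by $\alpha$. Let $\ell_j$ be their lengths in the $\zeta$ plane. There are numbers $\ell_j'\ge0$ such that*

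$$
\int_{-1}^1\sum_j\ell_j\,dy\le Cg\sqrt m,\qquad
\int_{-1}^1\sum_j\ell_j'\,dy\le Cg^2\sqrt{m\log(1/\rho)}, \tag{18}
$$

*and the following holds. An arc that meets $|\zeta|\le1$ and has $\ell_j<1$ extends over all of $[0,m]$. Let $(\zeta_0,y)$ be its initial point. For every null vector $u$ of $1-K$ along the arc, there is a vector*

$$
u_0=\frac1{2\pi i}\oint[1-K(\zeta,y)]^{-1}h(\zeta)\,d\zeta
\quad\text{with}\quad \|W(u-u_0)\|\le2\ell_j'\|Wu\|. \tag{19}
$$

*Here $h$ is holomorphic, and the contour is a circle about $\zeta_0$ of radius at most $\rho$.*

Apply the lemma with $y=s/t$, $\alpha=D/t$ and $m=D_0/t$. Its arcs are our trajectories, and $\delta_j=\min(1,\ell_j)$. This proves the first bound in (5).

For the second, let $W$ multiply the interior component by $\sqrt{r/a}$ and the boundary component by $1/R$. Then $\rho\le W\le1$. Since $th_l\le CrR$,

$$
r\|\psi\|^2\le\|WJ\psi\|^2\le r\|\psi\|^2+Cr\|\psi\|^2_{L^2(\partial\Omega)}. \tag{20}
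$$

For real $x>0$, the modulus $|H^{(1)}_\nu(x)|$ decreases with $x$ [15], so $\operatorname{Re}\Lambda_l(k)\le0$. By (9), $\operatorname{Re}\Lambda_l(w)\le C$ on the bidisk. A solution of $T\psi=0$ therefore satisfies

$$
\|\nabla\psi\|^2\le C\|\psi\|^2+C\|\psi\|^2_{L^2(\partial\Omega)}.
$$

The trace inequality $\|\psi\|^2_{L^2(\partial\Omega)}\le C\|\psi\|(\|\psi\|+\|\nabla\psi\|)$ holds uniformly for $R\ge1$. Together with (20), these inequalities give $\|WJ\psi\|^2\le Cr\|\psi\|^2$ for solutions.

Take $u=J\psi$ in (19). By (15), $u_0=J\phi$, where $\phi$ is a sum of residues of $T^{-1}J^{\mathsf T}Xh$. The enclosed passive poles lie within $Cr\rho\le\rho$ of $\kappa_j$, so $\phi\in\mathcal Q_\rho(\kappa_j)$. Equations (19) and (20) give

$$
\|\psi-\phi\|\le C\ell_j'\|\psi\|.
$$

Including the arcs with $\ell_j\ge1$, we obtain $\sigma_j\le\ell_j+C\ell_j'$. The second bound in (5) now follows from (18), which completes the proof of the theorem. ∎

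## 5. Conclusion

Spectral overlap does not by itself prevent a lasing mode from resembling a passive resonance. The bounds depend on the Weyl mode count, on the departure of the pump from the permittivity profile, and on a boundary layer of relative volume $(kR)^{-2/3}$. They give quantitative versions of the correspondence observed in [1], including a regime in which the number of overlapping resonances diverges.

Several limits remain. The results are scalar and asymptotic, and we do not claim that the exponents are optimal. Field profiles in the diffusive regime are controlled only in two dimensions and for $F$ close to $\epsilon$. For uniformly pumped dielectric particles in that regime, or for diffusion in three dimensions, we control thresholds and frequencies only. Finally, Corollary 2 covers every TLM in a typical window. It does not exclude the possibility that the first mode to lase under a broad gain curve lies in an exceptional window.

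## Appendix A. The outgoing multipoles

We prove Lemma 1. Write $\lambda=\lambda_\nu$ and set

$$
\theta_0=\min\{\sqrt q/x_0,\ 1/8\},\qquad E=x_0^2\theta_0/q .
$$

Then $E\theta_0\le1$, $E\le q$ and $x_0\theta_0\ge x_0^{1/3}$.

Let $x=ye^{i\theta}$ with $|y-x_0|\le cx_0\theta_0$. Choose $\mu(x)=(\nu^2-x^2)^{1/2}$ continuous in $\theta$ and in the closed fourth quadrant for $0\le\theta\le\pi/2$. It suffices to prove

$$
|\lambda(x)+\mu(x_0)|\le CE\qquad\text{for }|x-x_0|\le cx_0\theta_0. \tag{A1}
$$

This excludes poles and bounds $\lambda$. Cauchy's estimate then gives $|\lambda'|\le CE/(x_0\theta_0)=Cx_0/q$ in the disk of half the radius.

**Variation of $\mu$.** For $|\theta|\le\pi/2$ we have $|\mu|^2\ge c(|\nu^2-y^2|+y^2|\theta|)$. Also $|\nu^2-y^2|+y^2\theta_0\ge cq^2$. Hence

$$
\int_{-\theta_0}^{\theta_0}|\partial_\theta\mu|\,d\theta=\int_{-\theta_0}^{\theta_0}\frac{y^2}{|\mu|}\,d\theta\le CE. \tag{A2}
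$$

Along the real axis, $|\mu(y)-\mu(x_0)|\le CE$ as well. If $|\mu(x_0)|\ge q/2$, this follows from $|y^2-x_0^2|\le CEq$, since both roots lie in the same quadrant. Otherwise $E$ is comparable to $q$, and both roots are $O(q)$.

It remains to show that $e=\lambda+\mu$ is $O(E)$ for $|\theta|\le c\theta_0$.

**The first quadrant.** Bessel's equation gives $x\lambda'=\mu^2-\lambda^2$. Therefore

$$
\partial_\theta e=i(\mu-\lambda)e-\frac{ix^2}\mu,\qquad
-\partial_\theta|e|\le\operatorname{Im}(\mu-\lambda)\,|e|+\frac{y^2}{|\mu|}. \tag{A3}
$$

For $u(\varrho)=H_\nu^{(1)}(x\varrho)$ and $0<\theta\le\pi/2$, Green's identity reads

$$
-\lambda|u(1)|^2=\int_1^\infty\Big[|u'|^2+\Big(\frac{\nu^2}{\varrho^2}-x^2\Big)|u|^2\Big]\varrho\,d\varrho .
$$

It shows that $u(1)\ne0$ and $\operatorname{Im}\lambda\ge0$. On the real axis the same facts follow from the Wronskian.

At $\theta=\pi/2$, the number $-\lambda$ is the minimum of this integral subject to $u(1)=1$. Replacing $y^2$ by $y^2/\varrho^2$ gives $-\lambda\ge\mu$. The trial function $\varrho^{-\mu}$ gives $-\lambda\le\mu+y^2/[2\mu(\mu-1)]$. Thus $|e(\pi/2)|\le y^2/(\nu^2+y^2)\le CE$.

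For $0\le\theta\le\theta_0$, integration of (A3) yields

$$
|e(\theta)|\le CE+\int_\theta^{\pi/2}\frac{y^2}{|\mu(\theta')|}
\exp\Big(-\int_\theta^{\theta'}|\operatorname{Im}\mu|\Big)\,d\theta' .
$$

The range $\theta'\le\theta_0$ contributes $O(E)$ by (A2). If $\theta_0=1/8$, the rest is $O(y^2/q)=O(E)$.

Otherwise $E=1/\theta_0$, and we use $|\operatorname{Im}\mu|\ge y^2\sin(2\theta')/(2|\mu|)$. On $[\theta_0,\pi/4]$ the prefactor is at most $C|\operatorname{Im}\mu|/\theta_0$, so this range contributes at most $C/\theta_0$. On $[\pi/4,\pi/2]$, the damping accumulated over $[\pi/8,\pi/4]$ bounds the contribution by $CA\exp(-cA)\le C$, where $A=y^2/(\nu+y)$. Hence $|e|\le CE$ on $[0,\theta_0]$.

**Below the real axis.** For $-\theta_0\le\theta\le0$, Eq. (A2) gives $\operatorname{Im}\mu\le CE$. Since $\mu-\lambda=2\mu-e$,

$$
-\partial_\theta|e|\le(CE+|e|)|e|+y^2/|\mu|.
$$

The initial value and the integral of the last term are both $O(E)$, and $E\theta_0\le1$. Gronwall's inequality and continuity keep $|e|=O(E)$ over an interval of length $c\theta_0$. This proves (A1). ∎

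## Appendix B. The length–area method

We prove Lemma 2 using two classical results.

The first is the pair of Carleman inequalities [16]:

$$
|f|\le e^{\|K\|^2_{\rm HS}/2},\qquad |f|\,\|(1-K)^{-1}\|\le e^{(1+\|K\|_{\rm HS}^2)/2}. \tag{B1}
$$

The second is Cartan's minimum-modulus theorem [17], in the following form. Suppose $\varphi$ is holomorphic on $|z-z_0|\le22$, with $|\varphi|\le e^g$ and $|\varphi(z_0)|\ge e^{-g}$. For $0<\varepsilon\le1/2$,

$$
\log|\varphi(z)|\ge-Cg\log(1/\varepsilon) \tag{B2}
$$

on $|z-z_0|\le4$, outside disks whose radii sum to at most $\varepsilon$.

### B.1 The arcs

Let $\mathcal C=\{f=0\}$ and $U_n=\{|\zeta|<n,\ |\tau|<n\}$. The equation $\tau=y+\alpha L$ defines smooth real functions

$$
\alpha=\frac{\operatorname{Im}\tau}{\operatorname{Im}L},\qquad y=\operatorname{Re}\tau-\alpha\operatorname{Re}L.
$$

The singular points of $\mathcal C$ are discrete. By Sard's theorem, almost every $y_0$ is a regular value of $y|_{\mathcal C}$ whose level set avoids them.

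The holomorphic function $(\tau-y_0)/L$ has imaginary part $(y-y_0)\operatorname{Im}(1/L)$. It is therefore a local coordinate on $\mathcal C$ along that level set, where it equals $\alpha$. This gives the parametrization of the arcs.

On $\Gamma_{y_0}$ we have $|\tau|\le3/2$. An arc that meets $|\zeta|\le1$ and has $\zeta$-length less than one thus stays in a compact subset of $U_2$. It continues to both $\alpha=0$ and $\alpha=m$.

### B.2 Lengths from areas

The function $\log|f|$ is plurisubharmonic, is at most $g/2$, and is at least $-g$ at $(i,0)$. The submean inequality bounds its $L^1(U_4)$ norm by $Cg$. The Poincaré–Lelong formula identifies $(i/\pi)\partial\bar\partial\log|f|$ with integration over $\mathcal C$, counted with multiplicity. Testing against a cutoff function gives

$$
\operatorname{Area}(\mathcal C\cap U_3)\le Cg. \tag{B3}
$$

Let $S$ be the part of $\mathcal C\cap U_2$ with $0\le\alpha\le m$. On $S$,

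$$
|\operatorname{Im}\tau|\le bm,\qquad |dy|\le C|d\tau|+Cm|d\zeta|.
$$

By Jensen's formula, $f(\cdot,\tau)$ has at most $C(g-\log|f(i,\tau)|)$ zeros in $|\zeta|<2$. Apply (B2) to $f(i,\cdot)$ and integrate the resulting tail bound. The integral of this count over each horizontal segment of the strip $|\operatorname{Im}\tau|\le bm$, $|\tau|<2$, is then at most $Cg$. The projection of $S$ to the $\tau$ plane therefore has area at most $Cgm$, counted with multiplicity.

In local conformal coordinates $v$ on $\mathcal C$, we conclude that

$$
\int_S|\nabla_vy|^2\,d^2v\le C(gm+gm^2)\le Cgm .
$$

For any conformal length element $\omega|dv|$, the coarea formula and the Cauchy–Schwarz inequality now give

$$
\int_{-1}^1dy\int_{\Gamma_y}\omega\,|dv|\le C\sqrt{gm}\,\Big(\int_{\mathcal C\cap U_2}\omega^2\,d^2v\Big)^{1/2}. \tag{B4}
$$

Taking $\omega=|\partial_v\zeta|$ and using (B3) proves the first bound in (18).

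### B.3 A length element for the fields

Null vectors can vary rapidly near a degeneracy. We therefore follow a regularized graph of the whole operator. Put $\vartheta=\rho^{C_2g}$, where $C_2\ge1$ will be fixed below, and define

$$
\mathbf T=\begin{pmatrix}1-K\\ \vartheta W\end{pmatrix}(1+\vartheta^2W^2)^{-1/2}=\mathbf U-\mathbf K .
$$

Here $\mathbf U$, the value at $K=0$, is a constant isometry. The operator $\mathbf K$ is holomorphic, with $\|\mathbf K\|\le C$ and $\|\mathbf K\|^2_{\rm HS}\le g$.

Write $\mathbf T^\dagger\mathbf T=1+Y$. Since $W\ge\rho\ge\vartheta$,

$$
\vartheta^4/2\le1+Y\le C,\qquad \|Y\|_{\rm HS}^2\le Cg.
$$

On the spectrum of $Y$ we have $|\log(1+x)-x|\le Cx^2\log(1/\vartheta)$. The smooth real function

$$
\Phi=\log\det{}_2(1+Y)+\|\mathbf K\|_{\rm HS}^2
$$

therefore satisfies $|\Phi|\le Cg\log(1/\vartheta)$.

Let $\Pi=\mathbf T(\mathbf T^\dagger\mathbf T)^{-1}\mathbf T^\dagger$ be the orthogonal projection onto the range of $\mathbf T$. For $\mathbf K$ of finite rank, $\Phi$ differs from $\log\det(\mathbf T^\dagger\mathbf T)$ by the pluriharmonic function $2\operatorname{Re}\operatorname{Tr}\mathbf U^\dagger\mathbf K$. Differentiating along any holomorphic parameter $v$ gives

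$$
\partial_v\partial_{\bar v}\Phi
=\operatorname{Tr}\big[(\mathbf T^\dagger\mathbf T)^{-1}(\partial_v\mathbf T)^\dagger(1-\Pi)\,\partial_v\mathbf T\big]
=\|\partial_v\Pi\|_{\rm HS}^2 .
$$

Finite-rank approximation extends this identity to Hilbert–Schmidt families.

Take a smooth cutoff $\chi_1\ge0$, equal to one on $U_2$ and supported in $U_3$. Integration over $\mathcal C$ is a closed current, so, as in [10],

$$
\int_{\mathcal C}\chi_1\,i\partial\bar\partial\Phi=\int_{\mathcal C}\Phi\,i\partial\bar\partial\chi_1 .
$$

With (B3), this yields

$$
\int_{\mathcal C\cap U_2}\|\partial_v\Pi\|_{\rm HS}^2\,d^2v\le Cg^2\log(1/\vartheta)\le Cg^3\log(1/\rho). \tag{B5}
$$

Define $\ell_j'$ as the Hilbert–Schmidt length of $\Pi$ along arc $j$. Since $\|d\Pi\|_{\rm HS}\le2\|\partial_v\Pi\|_{\rm HS}|dv|$, Eqs. (B4) and (B5) prove the second bound in (18).

### B.4 Recovery of the passive states

Let $u$ be a null vector at some point of the arc. The pair $(0,\vartheta Wu)$ lies in the range of $\Pi$ there. Its distance from the range of $\Pi$ at the initial point $(\zeta_0,y)$ is at most $\ell_j'\vartheta\|Wu\|$. Writing $M(\zeta)=1-K(\zeta,y)$, we obtain a vector $u_1$ with

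$$
\|W(u-u_1)\|\le\ell_j'\|Wu\|,\qquad \|M(\zeta_0)u_1\|\le\vartheta\ell_j'\|Wu\|. \tag{B6}
$$

Apply (B2) to $f(\cdot,y)$, with center $i$ and $\varepsilon=\rho/8$. Some circle about $\zeta_0$ with radius in $[\rho/2,\rho]$ avoids the exceptional disks. On it, (B1) gives $\|M^{-1}\|\le\rho^{-Cg}$, with an absolute constant $C$. Fix $C_2$ so that this is at most $1/\vartheta$.

Integrating around this circle,

$$
u_1=\frac1{2\pi i}\oint M(\zeta)^{-1}\frac{[M(\zeta)-M(\zeta_0)]u_1}{\zeta-\zeta_0}\,d\zeta
+\frac1{2\pi i}\oint\frac{M(\zeta)^{-1}M(\zeta_0)u_1}{\zeta-\zeta_0}\,d\zeta .
$$

The first term is a vector $u_0$ of the form required in (19). By (B6), the second has norm at most $\ell_j'\|Wu\|$. Since $W\le1$, it follows that $\|W(u-u_0)\|\le2\ell_j'\|Wu\|$. ∎

## References

1. J. Andreasen et al., "Modes of random lasers," Adv. Opt. Photon. **3**, 88 (2011); arXiv:1001.4671.
2. H. E. Türeci, A. D. Stone and B. Collier, Phys. Rev. A **74**, 043822 (2006).
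3. L. Ge, Y. D. Chong and A. D. Stone, Phys. Rev. A **82**, 063824 (2010); arXiv:1008.0628.
4. A. Cerjan and A. D. Stone, "Why the laser linewidth is so narrow: a modern perspective," arXiv:1507.06973.
5. J. Andreasen and H. Cao, "Creation of new lasing modes with spatially nonuniform gain," arXiv:0909.3130; L. Ge et al., "Unconventional modes in lasers with spatially varying gain and loss," arXiv:1106.3051.
6. M. Liertzer et al., Phys. Rev. Lett. **108**, 173901 (2012).
7. H. Schomerus, J. Wiersig and M. Hentschel, "Opto-mechanical probes of resonances in amplifying microresonators," arXiv:physics/0309035; T. Harayama, "Chaotic billiard lasers," arXiv:2604.23614.
8. B. Kloeckner, "Effective perturbation theory for linear operators," arXiv:1703.09425.
9. L. V. Ahlfors, *Conformal Invariants* (McGraw-Hill, 1973).
10. S. S. Chern, H. I. Levine and L. Nirenberg, "Intrinsic norms on a complex manifold," in *Global Analysis* (University of Tokyo Press, 1969), p. 119.
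11. S.-H. Tang and M. Zworski, Math. Res. Lett. **5**, 261 (1998); P. Stefanov, Duke Math. J. **99**, 75 (1999).
12. D. Lafontaine, E. A. Spence and J. Wunsch, Comm. Pure Appl. Math. **74**, 2025 (2021).
13. D. Armentano, C. Beltrán, P. Bürgisser, F. Cucker and M. Shub, "A stable, polynomial-time algorithm for the eigenpair problem," arXiv:1505.03290.
14. V. S. Letokhov, Sov. Phys. JETP **26**, 835 (1968); W. Guerin et al., "Diffusive to quasi-ballistic random laser: incoherent and coherent models," arXiv:1606.03679.
15. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), §§13.73–13.74.
16. N. Dunford and J. T. Schwartz, *Linear Operators, Part II* (Interscience, 1963), §XI.6.
17. B. Ya. Levin, *Distribution of Zeros of Entire Functions* (American Mathematical Society, 1964), Ch. I, Theorem 11.
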